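\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\PV}{\mathbb{V}}
\newcommand{\PS}{\mathbb{S}}
\newcommand{\la}{\lambda}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\mathbf{e}}
\DeclareMathOperator{\am}{am}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Eigenvarieties beyond the Spectral Radius]
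{Eigenvarieties of Tensors beyond the Spectral Radius and Their Application to Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Fan, Bao and Huang showed that the projective eigenvariety of a nonnegative, combinatorially symmetric, weakly irreducible tensor of order $m$ at its spectral radius is a $\Z_m$-module determined by the support. For connected hypergraphs, Zheng recently proved that its cardinality equals the algebraic multiplicity.

We extend both results from the spectral radius to all \emph{regular} eigenvalues. The spectral radius in the above setting is regular, and so is every eigenvalue of an arbitrary tensor after a generic change of its diagonal. Weak irreducibility is not needed, and for symmetric tensors the entries may be any complex numbers. The eigenvariety of a regular eigenvalue is the $\Z_m$-module attached to a principal subtensor, and the algebraic multiplicity is its cardinality times a local intersection number. The proof rests on a factorization of the characteristic polynomial of an arbitrary tensor over its weakly irreducible principal subtensors. We also obtain the multiplicity of the spectral radius of every nonnegative tensor, and extend the product formula of Li, Su and Fallat from hypertrees to all uniform hypergraphs.
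\end{abstract}

\maketitle

\section{Introduction}

Let $\A=(a_{i_1\ldots i_m})$ be a complex tensor of order $m\ge2$ and dimension $n$, with indices in $[n]=\{1,\ldots,n\}$. For $x\in\C^n$ put
\[
(\A x^{m-1})_i=\sum_{i_2,\ldots,i_m\in[n]}a_{ii_2\ldots i_m}x_{i_2}\cdots x_{i_m}.
\]
Following Lim \cite{Lim} and Qi \cite{Qi}, a number $\la$ is an \emph{eigenvalue} of $\A$ if the $n$ forms $\la x_i^{m-1}-(\A x^{m-1})_i$ have a common zero in $\PP^{n-1}$. These zeros make up the \emph{projective eigenvariety} $\PV_\la(\A)$. The resultant of the forms is the \emph{characteristic polynomial} $\varphi_\A(\la)$. We write $\am(\la)$ for the multiplicity of $\la$ as a root of $\varphi_\A$, and $\rho(\A)$ for the \emph{spectral radius}, the largest modulus of a root. The tensor is \emph{symmetric} if permuting the indices does not change its entries, and \emph{combinatorially symmetric} if it does not change which entries vanish. We call $\A$ \emph{essentially nonnegative} if all entries other than the diagonal entries $a_i:=a_{i\ldots i}$ are nonnegative.

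Suppose that $\A$ is nonnegative, combinatorially symmetric and weakly irreducible. Fan, Bao and Huang \cite[Theorems 3.4 and 3.6]{FBH} proved that $\PV_{\rho(\A)}(\A)$ is a $\Z_m$-module isomorphic to
\[
\PS_0(\A)=\{u\in\Z_m^n: B_\A u=0,\ u_1=0\},
\]
where $B_\A$ is the incidence matrix, and computed it from the Smith normal form of $B_\A$. Its cardinality is the \emph{stabilizing index} $s(\A)$. The same authors later showed that this eigenvariety is finite without the symmetry assumption \cite{FHB}. Fan \cite{Fan} proved that $\am(\rho(\A))\ge s(\A)$ and conjectured equality for connected hypergraphs, and Zheng \cite{Zheng} proved the conjecture. All these results depend on the Perron--Frobenius theorem, which is concerned with the eigenvalues of largest modulus.

Less is known about the other eigenvalues. Hu and Ye \cite{HY} showed that each eigenvalue of a generic tensor is simple and has one eigenvector. This does not cover sparse tensors such as those of hypergraphs. Do\u{g}an, Tsigaridas and Zafeirakopoulos \cite{DTZ} bounded $\am(\la)$ from below in terms of the components of the eigenvariety, which settled a conjecture of \cite{HY}. The characteristic polynomial has been factored for special families, among them hypertrees \cite{LSF} and power hypergraphs \cite{CDB}. This leaves the following question: \emph{is the module structure peculiar to the spectral radius, or does it govern the whole spectrum?}

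In this paper we show that it governs the whole spectrum, apart from coincidences among eigenvalues. To make this precise we let the diagonal vary. Write $(\A x^{m-1})_i=a_ix_i^{m-1}+g_i(x)$ and $a=(a_1,\ldots,a_n)$, and put
\begin{equation}\label{eq:R}
F_i(x,t)=t_ix_i^{m-1}-g_i(x),\qquad R_\A(t)=\Res(F_1,\ldots,F_n).
\end{equation}
Then $\varphi_\A(\la)=R_\A(\la\one-a)$, where $\one=(1,\ldots,1)$.

\begin{Def}\label{def:reg}
Let $\Pi_\A\in\C[t_1,\ldots,t_n]$ be the product of the distinct irreducible factors of $R_\A$. An eigenvalue of $\A$ is \emph{regular} if it is a simple root of $\psi_\A(\la):=\Pi_\A(\la\one-a)$.
\end{Def}

A regular eigenvalue may have a large algebraic multiplicity. We prove that the spectral radius of a nonnegative weakly irreducible tensor is always regular (Theorem \ref{thm:per}). Moreover, whatever the off-diagonal entries are, all eigenvalues are regular when the diagonal avoids one hypersurface (Proposition \ref{prop:gen}).

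Our main result is Theorem \ref{thm:main}. Let $\A$ be a complex symmetric tensor, or an essentially nonnegative combinatorially symmetric one. Then each regular eigenvalue $\la$ determines a weakly irreducible principal subtensor $\A[K]$ such that
\[
\PV_\la(\A)\cong\PS_0(\A[K]),\qquad \am(\la)=s(\A[K])\,\nu(K).
\]
Here $\nu(K)$ is an intersection number with $\nu([n])=1$. The theorems of Fan, Bao and Huang and of Zheng are the case $\la=\rho(\A)$, $K=[n]$.

The proof uses a factorization which needs no genericity assumption (Theorem \ref{thm:fac}). For every symmetric tensor and every essentially nonnegative tensor,
\[
\varphi_\A(\la)=\prod_K p_K(\la)^{s(\A[K])\nu(K)},
\]
where $\A[K]$ runs over the weakly irreducible principal subtensors and $p_K$ is a monic polynomial depending only on $\A[K]$. For matrices this is the factorization given by the Frobenius normal form, and for hypertrees it is the formula of Li, Su and Fallat \cite{LSF}. Exponents of the form ``lattice index times local multiplicity'' are familiar from the principal $A$-determinant of Gelfand, Kapranov and Zelevinsky \cite[Chapter 10]{GKZ}; see also \cite{DJS} for sparse resultants. In those works all coefficients are indeterminates. Here the off-diagonal entries are fixed numbers, and then the lattice index need not be the correct factor (Example \ref{exm:skew}). We show that it is correct under either symmetry or nonnegativity.

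Section 2 fixes notation and lists the known results that we use. Section 3 proves the factorization, and Section 4 determines the eigenvarieties. Section 5 treats hypergraphs, where $\nu(K)$ is a Milnor number. Section 6 discusses the limits of the results.

\section{Preliminaries}

Throughout, $d=m-1$, and $\e_i$ is the $i$th unit vector. A property holds for \emph{generic} values of some parameters if it holds outside the zero set of a nonzero polynomial.

\subsection{Blocks and invariant sets}
Eigenvalues and eigenvectors depend only on the forms $(\A x^{m-1})_i$, so we assume that $\A$ is symmetric in its last $d$ indices. For a symmetric or essentially nonnegative tensor, averaging over these indices affects none of the properties considered here.

Write $g_i=\sum_\alpha c_{i\alpha}x^\alpha$, and call $(i,\alpha)$ a \emph{term} of $\A$ if $c_{i\alpha}\ne0$. Combinatorial symmetry says that if $(i,\alpha)$ is a term and $\beta=\alpha+\e_i$, then $(j,\beta-\e_j)$ is a term for every $j\in\supp\beta$. The digraph $\Gamma(\A)$ on $[n]$ has an arc from $i$ to $j\neq i$ if $x_j$ occurs in $g_i$. The tensor is \emph{weakly irreducible} if $\Gamma(\A)$ is strongly connected; this includes the case $n=1$.

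For a nonempty set $U\subseteq[n]$, let $\A[U]$ be the principal subtensor indexed by $U$. We use three notions.
\begin{itemize}
\item $U$ is a \emph{block} if $\A[U]$ is weakly irreducible. The union of two intersecting blocks is a block, so the maximal blocks partition $[n]$.
\item $U$ is \emph{invariant} if every term $(j,\alpha)$ with $\supp\alpha\subseteq U$ has $j\in U$.
\item A \emph{sink} of $U$ is a strong component of $\Gamma(\A[U])$ with no outgoing arc in that digraph. Every $U$ has a sink.
\end{itemize}
Let $K$ be a sink of $U$. A term $(i,\alpha)$ with $i\in K$ and $\supp\alpha\subseteq U$ has $\supp\alpha\subseteq K$. Hence $K$ is a block, and
\begin{equation}\label{eq:sink}
g_i(x)=g_i(x_K,0)\quad\text{if } i\in K \text{ and } \supp x\subseteq U.
\end{equation}

\begin{lem}\label{lem:inv}
\begin{enumerate}
\item If $U$ is invariant for $\A$ and $K\subseteq U$ is invariant for $\A[U]$, then $K$ is invariant for $\A$.
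\item Let $\A$ be combinatorially symmetric. Then every strong component $K$ of $\Gamma(\A[U])$ is a sink of $U$. If $U$ is invariant, so is $K$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from the definition. In (2), the reverse of an arc of $\Gamma(\A[U])$ is again an arc, so $K$ is a sink. Let $U$ be invariant and let $(j,\alpha)$ be a term with $\supp\alpha\subseteq K$. Then $j\in U$. If $j\notin K$, there is an arc from $j$ to $K$, and its reverse leaves $K$, which is impossible.
\end{proof}

\subsection{Perron--Frobenius theorem}

\begin{thm}\label{thm:PF}
Let $\A$ be nonnegative and let $\B$ be a tensor with $|\B|\le\A$.
\begin{enumerate}
\item {\em\cite{FGH}} If $\A$ is weakly irreducible, then $\rho(\A)$ has a positive eigenvector.
\item {\em\cite{YY}} $\rho(\B)\le\rho(\A)$.
\item {\em\cite{YY}} Let $\A$ be weakly irreducible, and let $y$ be an eigenvector of $\B$ for an eigenvalue $\omega\rho(\A)$ with $|\omega|=1$. Then $y$ has no zero entry, and $\A=\omega^{-1}D^{-d}\B D$ for $D=\diag(y_i/|y_i|)$.
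\end{enumerate}
\end{thm}

Here $D^{-d}\B D$ is the tensor of the map $x\mapsto D^{-d}\B(Dx)^{d}$. It has the same characteristic polynomial as $\B$ \cite{Shao}. Proofs of (2) and (3) are also given in the appendix of \cite{FBH}.

\subsection{The stabilizing group}
Let $T_U\subseteq\PP^{n-1}$ be the torus of points whose support is exactly $U$, and let $T=T_{[n]}$. Define
\[
G(\A)=\{\zeta\in T:\ \zeta^\alpha=\zeta_i^d\text{ for every term }(i,\alpha)\},\qquad s(\A)=|G(\A)|.
\]
With the normalization $\zeta_1=1$, this is the group $\mathfrak D^{(0)}(\A)$ of \cite{FBH,FHBZL}. It acts on $\PP^{n-1}$ coordinatewise, and $F_i(\zeta x,t)=\zeta_i^dF_i(x,t)$.

Let $C_\A$ be the integer matrix with a row $\alpha-d\e_i$ for each term $(i,\alpha)$. For a combinatorially symmetric tensor, the rows of the \emph{incidence matrix} $B_\A$ are the distinct vectors $\alpha+\e_i$. The diagonal entries give further rows in \cite{FBH}, but these vanish modulo $m$. Part (2) of the next lemma is taken from \cite{FBH}; we repeat the argument to show that it does not use the signs of the entries.

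\begin{lem}\label{lem:group}
Let $\A$ be weakly irreducible.
\begin{enumerate}
\item $C_\A$ has rank $n-1$, and $G(\A)\cong\bigoplus_{i=1}^{n-1}\Z_{\epsilon_i}$, where the $\epsilon_i$ are the nonzero invariant factors of $C_\A$ over $\Z$.
\item If $\A$ is combinatorially symmetric, then $\zeta_1^m=\cdots=\zeta_n^m$ for all $\zeta\in G(\A)$, and $G(\A)\cong\PS_0(\A)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $u\in\R^n$ satisfy $C_\A u=0$. For each term $(i,\alpha)$, the number $u_i$ is the average $\sum_j\alpha_ju_j/d$. So no arc leaves the set on which $u$ is maximal, and $u$ is constant. Thus the row lattice $L$ of $C_\A$ has finite index in $\Lambda=\{u\in\Z^n:\sum u_i=0\}$, the character lattice of $T$. Now $G(\A)=\mathrm{Hom}(\Lambda/L,\C^*)$, and $\Lambda/L$ is the torsion subgroup of $\Z^n/L$.

(2) The equations of $G(\A)$ say that $\zeta^\beta=\zeta_j^m$ for each row $\beta$ of $B_\A$ and each $j\in\supp\beta$. By connectivity all $\zeta_j^m$ agree. If $\zeta_1=1$, write $\zeta_j=\exp(2\pi\mathbf{i}u_j/m)$. The equations then become $B_\A u=0$ over $\Z_m$.
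\end{proof}

\subsection{Resultants}
The resultant of $n$ forms of degree $d$ in $n$ variables is homogeneous of degree $d^{n-1}$ in the coefficients of each form, and $\Res(x_1^d,\ldots,x_n^d)=1$ \cite[Chapter 3]{CLO}. So $R_\A$ has degree $d^{n-1}$ in each $t_i$, and its homogeneous part of top degree is $(t_1\cdots t_n)^{d^{n-1}}$. In particular $R_\A\ne0$.

We need the following standard consequence of the Poisson formula. A related statement is \cite[Lemma 3.2]{Fan}. A proof is included in the Appendix.

\begin{lem}\label{lem:res}
Let $\cO\supseteq\C$ be a discrete valuation ring with valuation $\mathrm{val}$ and residue field $\kappa$. Let $F_1,\ldots,F_n\in\cO[x_1,\ldots,x_n]$ be forms of degree $d$ with nonzero resultant. Suppose that the subscheme $X\subseteq\PP^{n-1}_\cO$ they define has finitely many points. Then
\[
\mathrm{val}\,\Res(F_1,\ldots,F_n)=\sum_{z\in X}\length(\cO_{X,z})\,[\kappa(z):\kappa].
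\]
\end{lem}

\subsection{Milnor numbers}
Let $f$ be a complex polynomial in variables $y_j$, $j\in J$, with no constant or linear terms, which contains a pure power of each variable. Its \emph{Milnor number} $\mu(f)$ is the multiplicity of the origin as a common zero of the $\partial f/\partial y_j$. Let $\Delta$ be the convex hull of $\supp f+\R_{\ge0}^J$. The \emph{Newton number} of $f$ is
\[
N(f)=(-1)^{|J|}+\sum_{\emptyset\neq I\subseteq J}(-1)^{|J\setminus I|}\,|I|!\,\vol(\R_{\ge0}^I\setminus\Delta).
\]
For a face $\Theta$ of $\Delta$, let $f_\Theta$ be the part of $f$ with exponents in $\Theta$. Call $f$ \emph{nondegenerate} if, for each compact face $\Theta$, the polynomial $f_\Theta$ has no critical point in $(\C^*)^J$. The next theorem is used only in Section 5.

\begin{thm}[Kouchnirenko \cite{Kou}]\label{thm:Kou}
We have $\mu(f)\ge N(f)$, with equality if $f$ is nondegenerate. A polynomial with given support and generic coefficients is nondegenerate.
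\end{thm}

\section{Factorization of the characteristic polynomial}

A vector without zero entries solves $F_1=\cdots=F_n=0$ for exactly one $t$. This suggests studying, for each nonempty $U\subseteq[n]$, the map
\[
\tau_U:T_U\to\C^U,\qquad x\mapsto\big(g_i(x)/x_i^d\big)_{i\in U}.
\]
It depends only on the off-diagonal entries of $\A[U]$. We write $\tau=(\tau_1,\ldots,\tau_n)$ for $\tau_{[n]}$.

\begin{lem}\label{lem:hyp}
Let $K$ be a block. The closure $Y_K$ of the image of $\tau_K$ is an irreducible hypersurface of $\C^K$, and its equation involves every $t_i$ with $i\in K$.
\end{lem}

\begin{proof}
We may assume that $K=[n]$. If $n=1$, then $Y_K=\{0\}$. Let $n\ge2$. Since $T$ is irreducible of dimension $n-1$, it suffices to prove, for each $r$, that the functions $\tau_i$ with $i\ne r$ are algebraically independent.

Number the vertices by their distance to $r$ in $\Gamma(\A)$. Then $r=1$, and each $i\ge2$ has an arc to a smaller vertex. Let $\alpha^{(i)}$ be the lexicographically largest exponent in $g_i$. Its support contains the least index of a variable occurring in $g_i$, so it contains some $j<i$. Put $\gamma^{(i)}=\alpha^{(i)}-d\e_i$; this is the largest exponent of the Laurent polynomial $\tau_i$.

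Expand $\det(x_j\,\partial\tau_i/\partial x_j)_{2\le i,j\le n}$ by linearity in the rows. The coefficient of $x^{\gamma^{(2)}+\cdots+\gamma^{(n)}}$ is
\[
\det\big(\gamma^{(i)}_j\big)_{2\le i,j\le n}\ \prod_{i\ge2}c_{i\alpha^{(i)}}.
\]
Suppose that it is zero. Then there is a nonzero $u\in\R^n$ with $u_1=0$ and $u_i=\sum_j\alpha^{(i)}_ju_j/d$ for all $i\ge2$. Take the least $i$ for which $|u_i|$ is maximal. Then $i\ge2$, and $u_j=u_i$ for all $j\in\supp\alpha^{(i)}$. One such $j$ is smaller than $i$, a contradiction. So the Jacobian determinant is not identically zero.
\end{proof}

Let $P_K$ be the irreducible equation of $Y_K$. It divides $R_{\A[K]}$, so we may scale it to make its part of top degree a monomial with coefficient $1$. Then
\[
p_K(\la):=P_K\big((\la-a_i)_{i\in K}\big)
\]
is monic, and its roots are eigenvalues of $\A[K]$. By Lemma \ref{lem:hyp}, different blocks have different polynomials $P_K$.

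Let $\delta(K)=[\C(T_K):\C(Y_K)]$, the number of points in a general fibre of $\tau_K$. The group $G(\A[K])$ acts freely on each fibre, so $s(\A[K])$ divides $\delta(K)$. We now give two conditions for equality. The first comes from the usual Perron--Frobenius argument.

\begin{lem}\label{lem:pos}
Let $\A$ be essentially nonnegative and weakly irreducible, and let $v$ be a positive vector. The common zeros in $\PP^{n-1}$ of the forms $F_i(x,\tau(v))$ are exactly the points of the orbit $G(\A)v$.
\end{lem}

\begin{proof}
The points of the orbit are zeros. For the converse let $n\ge2$, and write a zero as $x_i=z_iv_i$ with $\max|z_i|=1$. The equations read
\[
z_i^d=\sum_\alpha\frac{c_{i\alpha}v^\alpha}{g_i(v)}\,z^\alpha ,
\]
and the right side is a convex combination. If $|z_i|=1$, this forces $z^\alpha=z_i^d$ for every term $(i,\alpha)$. In particular $|z_j|=1$ for every out-neighbour $j$ of $i$. By strong connectivity $|z_i|=1$ for all $i$, and hence $z\in G(\A)$.
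\end{proof}

\begin{lem}\label{lem:deg}
Let $K$ be a block such that $\A[K]$ is essentially nonnegative or symmetric. Then $\delta(K)=s(\A[K])$.
\end{lem}

\begin{proof}
Assume that $K=[n]$ and $n\ge2$. The positive vectors are Zariski dense in $T$, so one of them lies in a fibre with exactly $\delta(K)$ points. The essentially nonnegative case therefore follows from Lemma \ref{lem:pos}.

Let $\A$ be symmetric. We recover $x$ from the normal vector of $Y_K$, as in the biduality theorem \cite[Chapter 1]{GKZ}. Since $\partial g_i/\partial x_j=\partial g_j/\partial x_i$, Euler's identity gives
\[
\sum_i x_i^m\frac{\partial\tau_i}{\partial x_j}=\sum_i x_i\frac{\partial g_j}{\partial x_i}-d\,g_j=0\qquad(j\in[n]).
\]
Thus $(x_1^m,\ldots,x_n^m)$ is in the left kernel of the Jacobian matrix of $\tau$. So is $\nabla P_K(\tau(x))$, because $P_K\circ\tau=0$.

Let $T[m]$ be the finite group of $m$-torsion points of $T$. Let $E\subseteq T$ consist of the points $x$ at which the Jacobian matrix has rank less than $n-1$, or $\nabla P_K(\tau(x))=0$, or $\tau(\zeta x)=\tau(x)$ for some $\zeta\in T[m]\setminus G(\A)$. The first two conditions define proper closed subsets by Lemma \ref{lem:hyp}. So does the third, since $\tau(\zeta x)=\tau(x)$ holds identically only if $\zeta\in G(\A)$. Hence $\dim E\le n-2$, and a general fibre of $\tau$ misses $E$.

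If $x$ and $x'$ lie in such a fibre, then $(x_i^m)_i$ and $(x_i'^m)_i$ are proportional to the same gradient. So $x'=\zeta x$ with $\zeta\in T[m]$, and $\zeta\in G(\A)$ because $x\notin E$.
\end{proof}

To take account of vectors with zero entries, let $Z\subseteq\PP^{n-1}\times\C^n$ be the subscheme defined by $F_1,\ldots,F_n$. The projection $\pi:Z\to\C^n$ is proper, and its image is the hypersurface $R_\A=0$. Let $Z_U^\circ$ be the set of $(x,t)\in Z$ with $x\in T_U$, and let $Z_U$ be its closure.

\begin{lem}\label{lem:comp}
The scheme $Z$ is a local complete intersection of pure dimension $n-1$. Its irreducible components are the sets $Z_U$ with $U$ invariant. If $K$ is a sink of $U$, then $t_K=\tau_K(x_K)$ on $Z_U^\circ$, and $P_K$ vanishes on $\pi(Z_U)$.
\end{lem}

\begin{proof}
A point of $Z_U^\circ$ is given by a point $x\in T_U$ with $g_j(x)=0$ for all $j\notin U$, together with arbitrary values $t_j$ for $j\notin U$. The other coordinates are $t_U=\tau_U(x)$. If $U$ is invariant, there is no condition on $x$, and $Z_U^\circ$ is irreducible of dimension $(|U|-1)+(n-|U|)=n-1$. Otherwise $\dim Z_U^\circ\le n-2$. Since $Z$ is defined by $n$ equations, all its components have dimension at least $n-1$. This proves the first two assertions. The last follows from \eqref{eq:sink}.
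\end{proof}

Fix a block $K$, and put $J=[n]\setminus K$ and $W_K=T_K\times\C^J$. Let $\Omega$ be an algebraic closure of the function field $\C(W_K)$. Let $\xi=(\xi_i)_{i\in K}$ and $(t_j)_{j\in J}$ be the coordinate functions on $W_K$, with one $\xi_i$ normalized to $1$. Consider the system
\begin{equation}\label{eq:ext}
t_jy_j^d=g_j(\xi,y)\quad(j\in J),\qquad y\in\Omega^J.
\end{equation}
The parts of degree $d$ in $y$ have resultant $R_{\A[J]}(t_J)\ne0$. By B\'ezout's theorem there are $d^{|J|}$ solutions, counted with multiplicity.

\begin{Def}
The \emph{extension number} $\nu(K)$ is the number of solutions $y$ of \eqref{eq:ext}, counted with multiplicity, such that $K$ is a sink of $K\cup\supp y$. If $K=[n]$, then $\nu(K)=1$.
\end{Def}

\begin{lem}\label{lem:nu}
Let $K$ be a block.
\begin{enumerate}
\item If $K$ is a maximal block, then $\nu(K)=d^{\,n-|K|}$.
\item Let $\A$ be combinatorially symmetric. Then $\nu(K)>0$ if and only if $K$ is invariant. In that case $\nu(K)$ is the multiplicity of the solution $y=0$ of \eqref{eq:ext}.
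\end{enumerate}
\end{lem}

\begin{proof}
Let $y$ be a solution and let $K'$ be a sink of $U=K\cup\supp y$. If $K'\subseteq J$, then \eqref{eq:sink} and \eqref{eq:ext} give $t_{K'}=\tau_{K'}(y_{K'})$, so $P_{K'}(t_{K'})=0$. This is impossible, since the $t_j$ are algebraically independent. Hence $K'$ meets $K$. As $K$ is strongly connected, $K\subseteq K'$.

If $K$ is maximal, it follows that $K'=K$, so every solution is counted. This proves (1). In (2), every strong component of $\Gamma(\A[U])$ is a sink and hence contains $K$. So $U$ is its own only sink, and $y$ is counted exactly when $y=0$. Finally, $y=0$ is a solution exactly when $K$ is invariant.
\end{proof}

\begin{thm}\label{thm:fac}
For every complex tensor $\A$,
\[
R_\A=\prod_KP_K^{\,\delta(K)\nu(K)},\qquad \varphi_\A=\prod_Kp_K^{\,\delta(K)\nu(K)},
\]
where $K$ runs over the blocks of $\A$. If $\A$ is symmetric or essentially nonnegative, then $\delta(K)=s(\A[K])$ for every block $K$.
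\end{thm}

\begin{proof}
For an invariant set $U$, let $\ell_U$ be the length of the local ring of $Z$ at the generic point of $Z_U$.

Let $P\in\C[t]$ be irreducible, with zero set $S$. A point of $Z$ over the generic point of $S$ has a closure of dimension at least $n-1$, so it is the generic point of a component. We may therefore apply Lemma \ref{lem:res} with $\cO=\C[t]_{(P)}$. The exponent of $P$ in $R_\A$ is
\begin{equation}\label{eq:exp}
\sum_{U:\ \pi(Z_U)=S}\ell_U\,[\C(Z_U):\C(S)],
\end{equation}
where $U$ runs over invariant sets.

We next express $\nu(K)$ in the same terms. On the open subscheme of $Z$ where $x_i\ne0$ for all $i\in K$, define a map to $W_K$ by $q(x,t)=(x_K,t_J)$. On this subscheme the equations $F_i=0$ with $i\in K$ only express $t_K$ in terms of $x$. So the generic fibre of $q$ is the finite scheme over $\C(W_K)$ defined by \eqref{eq:ext}. Since $\dim W_K=n-1$, its points are the generic points of the components $Z_U$ with $U\supseteq K$ that dominate $W_K$, and its local rings are those of $Z$. Over $\Omega$, such a component yields $\ell_U[\C(Z_U):\C(W_K)]$ solutions, counted with multiplicity, all with $K\cup\supp y=U$. Hence
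\begin{equation}\label{eq:nu}
\nu(K)=\sum_{U\in\mathcal U_K}\ell_U\,[\C(Z_U):\C(W_K)],
\end{equation}
where $\mathcal U_K$ is the family of invariant sets $U$ such that $K$ is a sink of $U$ and $Z_U$ dominates $W_K$.

Put $S_K=Y_K\times\C^J$. If $K$ is a sink of an invariant set $U$, then by Lemma \ref{lem:comp} the map $\pi$ factors as
\begin{equation}\label{eq:factor}
Z_U^\circ\xrightarrow{\ q\ }W_K\xrightarrow{\ \tau_K\times\mathrm{id}\ }S_K .
\end{equation}
All three varieties have dimension $n-1$, and the second map has degree $\delta(K)$. Thus $\pi(Z_U)$ is a hypersurface if and only if $U\in\mathcal U_K$, and then it equals $S_K$.

Every $U$ has a sink, so every irreducible factor of $R_\A$ is some $P_K$. The hypersurfaces $S_K$ are distinct, so $\pi(Z_U)=S_K$ holds exactly when $U\in\mathcal U_K$. By \eqref{eq:exp}, \eqref{eq:nu} and \eqref{eq:factor}, the exponent of $P_K$ is $\delta(K)\nu(K)$. The parts of top degree show that the constant factor is $1$. Substituting $t=\la\one-a$ gives the formula for $\varphi_\A$, and the last assertion is Lemma \ref{lem:deg}.
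\end{proof}

For nonnegative irreducible tensors, the bound $s(\A)\le(m-1)^{r(n-1)}$ is proved in \cite{FHB}, where $r\ge1$ counts the components of an auxiliary graph. The factorization removes the parameter $r$.

\begin{cor}
Every weakly irreducible tensor satisfies $s(\A)\le(m-1)^{n-1}$, and this bound is attained.
\end{cor}

\begin{proof}
The polynomial $P_{[n]}$ involves $t_1$, and its power with exponent $\delta([n])\ge s(\A)$ divides $R_\A$. Compare degrees in $t_1$. For $n\ge2$, equality holds when $g_i=x_{i+1}^d$, with indices modulo $n$.
\end{proof}

\section{Eigenvarieties associated with regular eigenvalues}

By Theorem \ref{thm:fac}, the polynomials in Definition \ref{def:reg} are
\[
\Pi_\A=\prod_{\nu(K)>0}P_K,\qquad \psi_\A=\prod_{\nu(K)>0}p_K .
\]
A regular eigenvalue $\la$ is thus a simple root of one of these $p_K$ and a root of no other. We call this $K$ the \emph{block of $\la$}. Then
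\begin{equation}\label{eq:am}
\am(\la)=\delta(K)\nu(K).
\end{equation}

We begin with two sources of regular eigenvalues. The local computation in the next proof follows the approach of Fan \cite{Fan} and Zheng \cite{Zheng} for hypergraphs, with a maximum principle in place of the symmetry of the Jacobian matrix.

\begin{thm}\label{thm:per}
Let $\A$ be nonnegative and weakly irreducible, and let $\la$ be an eigenvalue with $|\la|=\rho(\A)$. Then $\la$ is regular with block $[n]$, the set $\PV_\la(\A)$ is one free orbit of $G(\A)$, and $\am(\la)=s(\A)$.
\end{thm}

\begin{proof}
The case $n=1$ is trivial. Let $n\ge2$ and $\rho=\rho(\A)$, and let $v$ be a positive eigenvector for $\rho$. Then $\tau(v)=\rho\one-a$, so $\PV_\rho(\A)=G(\A)v$ by Lemma \ref{lem:pos}.

Apply Lemma \ref{lem:res} to the forms $F_i(x,z\one-a)$ over $\C[z]_{(z-\rho)}$. Near $(v,\rho)$ they define the scheme $\tau(x)=z\one-a$. A tangent vector $((v_ju_j)_j,\eta)$ of this scheme satisfies
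\[
\sum_{j\ne i}v_j\frac{\partial\tau_i}{\partial x_j}(v)\,(u_j-u_i)=\eta\qquad(i\in[n]),
\]
because $\tau_i$ is homogeneous of degree zero. The coefficients are nonnegative, and they are positive on the arcs of $\Gamma(\A)$. It suffices to consider real solutions. A largest and a smallest $u_i$ give $\eta\le0$ and $\eta\ge0$. So $\eta=0$, and $u$ is constant by strong connectivity. Hence the tangent space in $\PP^{n-1}\times\C$ is zero, and the local ring has length $1$. By the group action the same holds at each point of $G(\A)v$. Therefore $\am(\rho)=s(\A)$.

For general $\la$, Theorem \ref{thm:PF}(3) with $\B=\A$ gives $\am(\la)=\am(\rho)$ and $\PV_\la(\A)=D\,\PV_\rho(\A)\subseteq T$. In particular $p_{[n]}(\la)=0$. The exponent of $p_{[n]}$ in Theorem \ref{thm:fac} is $s(\A)=\am(\la)$. So $\la$ is a simple root of $p_{[n]}$ and a root of no other factor.
\end{proof}

The next corollary covers all nonnegative tensors. It can also be derived from Theorem \ref{thm:per} and the determinant formula for block triangular tensors \cite{HHLQ}.

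\begin{cor}\label{cor:nonneg}
Let $\A$ be any nonnegative tensor, and let $\la$ be an eigenvalue with $|\la|=\rho(\A)$. Then
\[
\am(\la)=\sum_K(m-1)^{n-|K|}\,s(\A[K]),
\]
where $K$ runs over the maximal blocks such that $\la$ is an eigenvalue of $\A[K]$.
\end{cor}

\begin{proof}
Extend principal subtensors and their eigenvectors by zeros. Theorem \ref{thm:PF}(2) gives $\rho(\A[K])\le\rho(\A)$ for all $K$. Together with (3), it gives $\rho(\A[K])<\rho(\A[K'])$ for blocks $K\subsetneq K'$. So $p_K(\la)=0$ is possible only if $K$ is maximal and $\la$ is an eigenvalue of $\A[K]$. In that case $|\la|=\rho(\A[K])$, and $\la$ is a simple root of $p_K$ by Theorem \ref{thm:per}. Now use Theorem \ref{thm:fac} and Lemma \ref{lem:nu}(1).
\end{proof}

\begin{prop}\label{prop:gen}
Fix the off-diagonal entries of $\A$ arbitrarily. For a generic diagonal $a\in\C^n$, every eigenvalue of $\A$ is regular.
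\end{prop}

\begin{proof}
The polynomial $\Pi_\A$ is squarefree and does not depend on $a$. The substitution $(a,\la)\mapsto(\la\one-a,\la)$ is linear and invertible, so $\Pi_\A(\la\one-a)$ is squarefree in $\C[a,\la]$. It is also monic in $\la$. Hence its discriminant with respect to $\la$ is a nonzero polynomial in $a$.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{thm:main}
Let $\A$ be a complex symmetric tensor, or an essentially nonnegative combinatorially symmetric tensor, of order $m$. Let $\la$ be a regular eigenvalue of $\A$ with block $K$. Then every eigenvector for $\la$ vanishes outside $K$, and $G(\A[K])$ acts freely and transitively on $\PV_\la(\A)$. Consequently, after one eigenvector is chosen as the zero element, $\PV_\la(\A)$ is a $\Z_m$-module, and
\[
\PV_\la(\A)\cong\PS_0(\A[K]),\qquad \am(\la)=\nu(K)\,|\PV_\la(\A)| .
\]
\end{thm}

\begin{proof}
Put $t^0=\la\one-a$, so that $\PV_\la(\A)$ is the fibre $\pi^{-1}(t^0)$. By Lemma \ref{lem:nu}(2), the factors of $\psi_\A$ are indexed by the invariant blocks. The last sentence of the theorem follows from the preceding one by Lemma \ref{lem:group}(2), Lemma \ref{lem:deg} and \eqref{eq:am}.

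\smallskip
\emph{Step 1: reduction to $K=[n]$.}
Suppose that a component $Z_U$ meets the fibre. By Lemma \ref{lem:inv}(2), each strong component $K'$ of $\Gamma(\A[U])$ is a sink of $U$ and an invariant block. By Lemma \ref{lem:comp}, $p_{K'}(\la)=0$. So $K'=K$, and hence $U=K$. Thus all eigenvectors vanish outside $K$. As $K$ is invariant, $\PV_\la(\A)=\PV_\la(\A[K])$.

By Lemma \ref{lem:inv}(1), $\psi_{\A[K]}$ divides $\psi_\A$, so $\la$ is a regular eigenvalue of $\A[K]$ with block $K$. We may therefore assume that $K=[n]$, and also that $n\ge2$. Write $G=G(\A)$ and $P=P_{[n]}$.

\smallskip
\emph{Step 2: a neighbourhood of the fibre.}
Since $\la$ is a simple root of $p_{[n]}$, there is an index $r$ with $\partial P/\partial t_r\ne0$ at $t^0$. Let $V\subseteq\C^n$ be the open set on which $\partial P/\partial t_r\ne0$ and $P_{K'}\ne0$ for all invariant blocks $K'\ne[n]$. Put
\[
Y=Y_{[n]}\cap V,\qquad X=\pi^{-1}(V).
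\]
Then $Y$ is smooth and irreducible of dimension $n-1$, and $t^0\in Y$.

As in Step 1, the only component of $Z$ that meets $X$ is $Z_{[n]}$. So $X$ is irreducible. Over $T$ the scheme $Z$ is the graph of $\tau$, so $X$ is generically reduced. A local complete intersection has no embedded components, and hence $X$ is reduced. The map $\pi:X\to Y$ is proper, surjective and $G$-invariant. Its degree is $|G|$ by Lemma \ref{lem:deg}.

\smallskip
\emph{Step 3: $G$ acts freely on $X$.}
Let $\zeta\in G$ fix $(x,t)\in X$. Scale $\zeta$ so that $\zeta_i=1$ on $\supp x$, and put $U=\{i:\zeta_i=1\}$. By Lemma \ref{lem:group}(2), $\zeta_j^m=1$ for all $j$. If $(j,\alpha)$ is a term with $\supp\alpha\subseteq U$, then also $\zeta_j^{m-1}=\zeta^\alpha=1$, so $j\in U$. Thus $U$ is invariant.

Since $\supp x\subseteq U$, we have $R_{\A[U]}(t_U)=0$. By Theorem \ref{thm:fac} and Lemma \ref{lem:nu}(2), $P_{K'}(t_{K'})=0$ for some invariant block $K'$ of $\A[U]$. This block is invariant for $\A$ by Lemma \ref{lem:inv}(1). As $t\in V$, we get $K'=[n]$. So $U=[n]$ and $\zeta$ is the identity.

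\smallskip
\emph{Step 4: the finite fibres.}
Let $\Sigma\subseteq Y$ be the closed set of points whose fibre is infinite. Its preimage is a proper closed subset of $X$, so it has dimension at most $n-2$. Hence $\Sigma$ is empty or has codimension at least $2$ in $Y$. Put $Y'=Y\setminus\Sigma$ and $X'=\pi^{-1}(Y')$.

The map $X'\to Y'$ is proper with finite fibres, so it is finite. Since its degree is $|G|$, the induced map $X'/G\to Y'$ is finite and birational. It is an isomorphism, because $Y'$ is normal. The quotient map of a free action of a finite group is \'etale \cite[\S7]{Mum}. So $X'\to Y'$ is \'etale, and each of its fibres is one free orbit. It remains to prove that $\Sigma$ is empty.

\smallskip
\emph{Step 5: all fibres are finite.}
The argument is an elementary version of the negativity lemma of birational geometry \cite[Lemma 3.39]{KM}. Let $M$ be the $(n-1)\times n$ matrix $(\partial F_i/\partial x_j)$ with $i\ne r$, and let $M_k$ be its minor omitting column $k$. Put
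\[
h(x,t)=x_r^{d-1}M_r .
\]
This polynomial is homogeneous in $x$ of degree $b=n(d-1)\ge0$.

On $X$ we have $Mx=0$ by Euler's identity, so $x_rM_k=\pm x_kM_r$ by Cramer's rule. In the chart $x_k=1$, consider the Jacobian determinant of $F_1,\ldots,F_n$ with respect to $t_r$ and the $x_j$ with $j\ne k$. It equals $\pm x_r^dM_k$, which is $\pm h$ on $X$. Therefore $h\neq0$ at a point of $X$ if and only if the projection $X\to\C^{[n]\setminus\{r\}}$ is unramified there. The projection $Y\to\C^{[n]\setminus\{r\}}$ is \'etale, since $\partial P/\partial t_r\ne0$. So by Step 4, $h$ has no zero on $X'$.

Represent the elements of $G$ with $\zeta_1=1$. For each $k\in[n]$, the function
\[
w_k=\prod_{\zeta\in G}\frac{(\zeta_kx_k)^b}{h(\zeta x,t)}
\]
is regular on $X'$ and $G$-invariant. By Step 4 it is a regular function on $Y'$. Since $Y$ is smooth and $\Sigma$ has codimension at least $2$, it extends to a regular function on $Y$. The identity
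\[
\prod_{\zeta\in G}(\zeta_kx_k)^b=w_k(t)\prod_{\zeta\in G}h(\zeta x,t)
\]
holds on the dense subset $X'$, and hence on all of $X$. At any point of $X$ we can choose $k$ with $x_k\ne0$, and the identity shows that $h\ne0$ there. So $X\to\C^{[n]\setminus\{r\}}$ is unramified everywhere. Its fibres are finite, and so are those of $X\to Y$. Thus $\Sigma=\emptyset$.
\end{proof}

Suppose that $\A$ is also nonnegative and weakly irreducible. By Theorem \ref{thm:per} we may take $\la=\rho(\A)$ and $K=[n]$. With the Perron vector as zero element, the addition on $\PV_\la(\A)$ is the quasi-Hadamard product of \cite{FBH}, and we recover \cite[Theorem 3.4]{FBH}.

The module $\PS_0(\A[K])$ depends only on the support, so its decomposition in \cite[Theorem 3.6]{FBH} applies here. Combining it with Proposition \ref{prop:gen} gives the following.

\begin{cor}\label{cor:all}
Let the off-diagonal entries of $\A$ be as in Theorem \ref{thm:main}, and let the diagonal be generic. Then for every eigenvalue $\la$ of $\A$, with block $K$,
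\[
\PV_\la(\A)\cong\Z_{\sigma_1}\oplus\cdots\oplus\Z_{\sigma_r}\oplus\Z_m^{|K|-1-r},\qquad
\am(\la)=\nu(K)\,m^{|K|-1-r}\sigma_1\cdots\sigma_r ,
\]
where $\sigma_1,\ldots,\sigma_r$ are the nonzero invariant divisors of $B_{\A[K]}$ over $\Z_m$, taken as divisors of $m$. Each invariant block $K$ is the block of exactly $\deg P_K$ distinct eigenvalues.
\end{cor}

Without combinatorial symmetry, eigenvectors need not vanish outside the block, as triangular matrices show. Their restrictions to the block still form one orbit, whose group is given by Lemma \ref{lem:group}(1).

\begin{thm}\label{thm:nonsym}
Fix arbitrary nonnegative off-diagonal entries for $\A$, and let the diagonal be generic. Then for every eigenvalue $\la$, with block $K$, the set $\PV_\la(\A)$ is finite, the map $x\mapsto x_K$ sends it onto one orbit of $G(\A[K])$ in $T_K$, and $\am(\la)=s(\A[K])\nu(K)$.
\end{thm}

\begin{proof}
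The multiplicity is given by Proposition \ref{prop:gen}, Lemma \ref{lem:deg} and \eqref{eq:am}. For generic $a$, the line $\C\one-a$ misses any given closed subset of $\C^n$ of dimension at most $n-2$. So it suffices to describe $\pi^{-1}(t)$ for a general point $t$ of $S_K$, where $\nu(K)>0$.

Such a fibre lies in the union of the sets $Z_U^\circ$ with $U\in\mathcal U_K$. Indeed, the other components of $Z$ do not dominate $S_K$, and $\dim(Z_U\setminus Z_U^\circ)\le n-2$. For $U\in\mathcal U_K$, both maps in \eqref{eq:factor} are dominant and generically finite. Hence the fibre is finite, and $x\mapsto x_K$ sends it onto $\tau_K^{-1}(t_K)$. This set is one orbit by Lemma \ref{lem:deg}.
\end{proof}

\section{Application to hypergraphs}

Let $H$ be an $m$-uniform hypergraph on $[n]$, where $m\ge3$, with nonzero complex edge weights $w_e$. Write $x^e=\prod_{i\in e}x_i$. Let $\A$ be a symmetric tensor with any diagonal and with
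\[
g_i=\sum_{e\ni i}w_e\,x^{e\setminus\{i\}}.
\]
Unit weights and zero diagonal give the adjacency tensor \cite{CD}. The Laplacian and signless Laplacian tensors are also of this form.

A set $K$ is a block if and only if the induced hypergraph $H[K]$ is connected; single vertices are included. It is invariant if and only if no edge has exactly one vertex outside $K$. Let $\mathcal K(H)$ be the family of sets with both properties. The number $s(H[K]):=s(\A[K])$ does not depend on the weights. Theorems \ref{thm:fac} and \ref{thm:main} now read as follows.

\begin{thm}\label{thm:hyper}
For all nonzero weights and every diagonal,
\[
\varphi_\A(\la)=\prod_{K\in\mathcal K(H)}p_K(\la)^{\,s(H[K])\,\nu(K)},\qquad \nu(K)\ge1 .
\]
If $\la$ is a simple root of $\prod_{K\in\mathcal K(H)}p_K$ and belongs to the factor $p_K$, then $\PV_\la(\A)\cong\PS_0(\A[K])$.
\end{thm}

One can make the nonzero eigenvalues regular without changing the zero diagonal.

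\begin{cor}
Let the diagonal be zero, and replace each weight $w_e$ by $w_e\prod_{i\in e}c_i$ for a generic $c\in(\C^*)^n$. Then every nonzero eigenvalue is regular, so its eigenvariety is isomorphic to $\PS_0(\A[K])$ for some $K\in\mathcal K(H)$.
\end{cor}

\begin{proof}
The $i$th coordinate of the new map $\tau_K$ at $x$ is $c_i^m$ times that of the old one at $(c_jx_j)_j$. So the new polynomial $\psi$ is a constant multiple of $\Pi_\A(\la u)$, where $u_i=c_i^{-m}$. The map $(u,\la)\mapsto(\la u,\la)$ is an automorphism of $\C^n\times\C^*$. Hence $\Pi_\A(\la u)$ is a power of $\la$ times a squarefree element of $\C[u,\la]$. For generic $u$, its nonzero roots are therefore simple.
\end{proof}

\subsection{The extension number}
Let $K\in\mathcal K(H)$ with $J=[n]\setminus K\neq\emptyset$. The equations \eqref{eq:ext} say that $y$ is a critical point of
\[
\Phi_K(y)=\frac1m\sum_{j\in J}t_jy_j^m-\sum_{e\not\subseteq K}w_e\,\xi^{e\cap K}y^{e\setminus K}.
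\]
By Lemma \ref{lem:nu}(2), $\nu(K)=\mu(\Phi_K)$. The field $\Omega$ is isomorphic to $\C$ as an abstract field, so Theorem \ref{thm:Kou} applies to $\Phi_K$. Distinct edges with the same set $e\setminus K$ give distinct monomials in $\xi$. So no cancellation occurs, and the Newton number $N(\Phi_K)$ depends only on $H$ and $K$. Let $\partial K$ be the set of edges that meet both $K$ and $J$.

\begin{thm}\label{thm:newton}
\begin{enumerate}
\item We have $\nu(K)\ge N(\Phi_K)$, with equality for generic weights.
\item Suppose that the sets $e\setminus K$ with $e\in\partial K$ are pairwise disjoint, and let $r_e=|e\setminus K|$. Then for all nonzero weights
\[
\nu(K)=(m-1)^{|J|-\sum_{e\in\partial K}r_e}\prod_{e\in\partial K}\Big((m-1)^{r_e}-(m-r_e)\,m^{r_e-1}\Big).
\]
\end{enumerate}
\end{thm}

\begin{proof}
(1) The inequality is Theorem \ref{thm:Kou}. Degeneracy is a constructible condition defined over $\mathbb Q$. So there is a nonzero rational polynomial in the coefficients of $\Phi_K$ whose nonvanishing implies nondegeneracy. At $\xi=\one$ these coefficients are linearly independent linear forms in $(w,t)$. Substituting them therefore gives a nonzero polynomial in $(w,\xi,t)$, which is a nonzero element of $\Omega$ for generic $w$.

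(2) Note that $2\le r_e\le m-1$. We first show that $\Phi=\Phi_K$ is nondegenerate. Let $\Theta$ be a compact face of $\Delta$. Choose a positive vector $\omega$ with $\omega\cdot\gamma\ge1$ for $\gamma\in\Delta$, with equality exactly on $\Theta$. Then $\omega_j\ge1/m$ for all $j$.

Suppose that $y^{e\setminus K}$ occurs in $\Phi_\Theta$ for some $e\in\partial K$. As $r_e<m$, some $j\in e\setminus K$ has $\omega_j>1/m$. No monomial of degree $m$ containing $y_j$ occurs in $\Phi_\Theta$, and $j$ lies in no other edge of $\partial K$. So $\partial\Phi_\Theta/\partial y_j$ is a single monomial and has no zero in the torus. In the remaining case, put $I=\{j:\omega_j=1/m\}$. Then
\[
\Phi_\Theta=\frac1m\sum_{j\in I}t_jy_j^m-\sum_{e\subseteq I}w_ey^e,
\]
and its partial derivatives in the variables indexed by $I$ have resultant $R_{\A[I]}(t_I)\ne0$. So $\Phi$ is nondegenerate.

Deleting the edges contained in $J$ does not change $\Delta$, and the same argument applies after the deletion. By Theorem \ref{thm:Kou} we may therefore assume that there are no such edges. Then $\Phi$ is a sum of polynomials in disjoint sets of variables, and $\mu(\Phi)$ is the product of their Milnor numbers. A vertex of $J$ lying in no edge contributes $m-1$. An edge with $r_e=r$ contributes the multiplicity of the origin in a system
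\[
t_jy_j^{m-1}=c\prod_{k\ne j}y_k\quad(1\le j\le r),\qquad c\ne0 .
\]
This system has $(m-1)^r$ solutions, counted with multiplicity. If one coordinate of a solution is zero, all are. The solutions in the torus are those of the binomial system $t_jy_j^m=c\,y_1\cdots y_r$. They are simple, and their number is $\det(mI_r-\one\one^\top)=(m-r)m^{r-1}$. Subtracting gives the stated factor.
\end{proof}

\subsection{Examples}
In this subsection $\A$ is the adjacency tensor.

\begin{exm}
Let $H$ be a hypertree. Then $\mathcal K(H)$ consists of the vertex sets of all subtrees. If $H[K]$ has $k$ edges, then $\PS_0(\A[K])\cong\Z_m^{k(m-2)}$, since each pendant edge adds $m-1$ unknowns and one equation that determines one of them. Theorem \ref{thm:newton}(2) applies with all $r_e=m-1$. So the exponent of $p_K$ is
\[
m^{k(m-2)}\,(m-1)^{(m-1)(|E(H)|-k-|\partial K|)}\,\big((m-1)^{m-1}-m^{m-2}\big)^{|\partial K|}.
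\]

We claim that $P_K$ is the multivariate matching polynomial
\[
Q_K(t)=\sum_{\mathcal M}(-1)^{|\mathcal M|}\prod_{i\in K\setminus\bigcup\mathcal M}t_i,
\]
where $\mathcal M$ runs over the matchings of $H[K]$. This is clear for a single vertex. Otherwise let $e$ be a pendant edge attached at $v$, and put $K'=K\setminus(e\setminus\{v\})$. Then
\[
Q_K=t^{e\setminus\{v\}}Q_{K'}-\partial Q_{K'}/\partial t_v .
\]
At $t=\tau_K(x)$, with $z=x^e/x_v^m$, we have $t^{e\setminus\{v\}}=z^{-1}$ and $t_{K'}-z\e_v=\tau_{K'}(x_{K'})$. As $Q_{K'}$ has degree one in $t_v$, induction gives $Q_K(t)=z^{-1}Q_{K'}(\tau_{K'}(x_{K'}))=0$. So $P_K$ divides $Q_K$. The latter has degree one in each variable, and the claim follows from Lemma \ref{lem:hyp}.

Theorem \ref{thm:hyper} thus recovers the formula of Li, Su and Fallat \cite{LSF}. It also gives the eigenvariety of every eigenvalue that is a simple root of the matching polynomial of one subtree and a root of no other.
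\end{exm}

\begin{exm}\label{exm:tree}
Let $H$ have the edges $\{1,2,3\}$, $\{1,4,5\}$, $\{1,6,7\}$ and $\{3,8,9\}$. The previous example gives
\[
\varphi_\A=\la^{999}(\la^6-4\la^3+2)^{81}(\la^6-3\la^3+1)^{54}(\la^3-3)^{27}(\la^3-2)^{63}(\la^3-1)^{75},
\]
in agreement with a computation of Clark and Cooper \cite{CC}. The factor $\la^3-3$ comes only from the star on $\{1,\ldots,7\}$. So the eigenvalue $\sqrt[3]{3}$, which is smaller than $\rho(\A)$, is regular, and its eigenvariety is isomorphic to $\Z_3^3$.
\end{exm}

\begin{exm}
Let $H$ be a Steiner triple system on $n$ points. Then $\mathcal K(H)$ consists of its subsystems, including points and triples. Let $K$ be a proper subsystem. For each $i\in K$, the triples through $i$ that leave $K$ induce a perfect matching of $J$. So the Hessian of $\Phi_K$ at the origin is $-\sum_{i\in K}\xi_iA_i$, where each $A_i$ is the adjacency matrix of a perfect matching. Its determinant is a nonzero form in $\xi$, because each $A_i$ is invertible. Hence $\nu(K)=1$, and
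\[
\varphi_\A(\la)=\la^n(\la^3-1)^{n(n-1)/2}\prod_{K}p_K(\la)^{3^{|K|-1-\mathrm{rk}(K)}}.
\]
Here $K$ runs over the subsystems with more than three points, and $\mathrm{rk}(K)$ is the rank over $\Z_3$ of the incidence matrix of $H[K]$. For the affine plane of order three this rank is $6$, so $\varphi_\A=\la^9(\la^3-1)^{36}p^9$ for a polynomial $p$ of degree $243$.
\end{exm}

\section{Remark}

Theorem \ref{thm:fac} holds for all complex tensors, but the equality $\delta(K)=s(\A[K])$ can fail if the tensor is neither symmetric nor essentially nonnegative.

\begin{exm}\label{exm:skew}
Let $m=n=3$ and
\[
g_1=(x_2+x_3)^2,\qquad g_2=(x_3-x_1)^2,\qquad g_3=(x_1+x_2)^2 .
\]
This tensor is weakly irreducible, and $s(\A)=1$. In the coordinates given by $x=(v-w,\,w-u,\,u+v)$,
\[
\tau=\left(\Big(\frac{v+w}{v-w}\Big)^2,\ \Big(\frac{w+u}{w-u}\Big)^2,\ \Big(\frac{u-v}{u+v}\Big)^2\right).
\]
This map is invariant under $(u,v,w)\mapsto(1/u,1/v,1/w)$, so $\delta([3])\ge2$. Replacing $g_2$ by $(x_3+x_1)^2$ keeps the support and gives $\delta([3])=1$ by Lemma \ref{lem:deg}.
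\end{exm}

Regularity cannot be omitted from Theorem \ref{thm:main}. The hypertree of Example \ref{exm:tree} contains two paths with three edges. Their Perron vectors, extended by zeros, are eigenvectors for the same eigenvalue. They have different supports, so they do not lie in one orbit. For eigenvalues that are not regular, Theorem \ref{thm:fac} still expresses the algebraic multiplicity through the polynomials $p_K$, but we do not determine the eigenvariety. For nonnegative tensors that are not combinatorially symmetric, we have described the eigenvariety only in the situations of Theorems \ref{thm:per} and \ref{thm:nonsym}.

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:res}]
If $n=1$, then $F_1=cx_1^d$, the resultant is $c$, and $X=\operatorname{Spec}\cO/(c)$. Let $n\ge2$. Invertible $\C$-linear changes of the forms or of the variables multiply the resultant by a nonzero constant, so we may make them freely.

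Over $\bar\kappa$ the forms have finitely many common zeros. So a general linear combination of them does not vanish on any given subvariety of positive dimension. The coefficients can be taken in $\C$, since $\C^n$ is Zariski dense in $\bar\kappa^n$. Choosing $n-1$ combinations in turn, we may assume that $F_1,\ldots,F_{n-1}$ have finitely many common zeros over $\bar\kappa$. After a change of variables, none of these lies on $x_n=0$. Then the resultant of the restrictions of $F_1,\ldots,F_{n-1}$ to $x_n=0$ is a unit of $\cO$.

Put $f_i=F_i|_{x_n=1}$ and $Q=\cO[x_1,\ldots,x_{n-1}]/(f_1,\ldots,f_{n-1})$. The projective $\cO$-scheme $F_1=\cdots=F_{n-1}=0$ misses $x_n=0$, so it equals $\operatorname{Spec}Q$. Being affine and proper, it is finite over $\cO$. Both of its fibres have degree $d^{n-1}$ by B\'ezout's theorem, so $Q$ is a free $\cO$-module.

By the Poisson formula \cite[Chapter 3, Theorem 3.4]{CLO}, $\Res(F_1,\ldots,F_n)$ is a power of the above unit times the determinant of multiplication by $f_n$ on $Q$. By the Smith normal form over $\cO$, the valuation of this determinant is the length of the $\cO$-module $Q/f_nQ$. Finally $Q/f_nQ=\prod_{z\in X}\cO_{X,z}$, and the length of $\cO_{X,z}$ over $\cO$ is $\length(\cO_{X,z})[\kappa(z):\kappa]$.
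\end{proof}

\end{document}
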